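\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\sg}{\sigma}
\newcommand{\seg}{\mathfrak{s}}
\newcommand{\sbs}{\mathrm{SB}}
\newcommand{\us}{\mathrm{US}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\bbb}{\mathcal{B}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title[Unconditionally saturated Banach spaces]{A short proof that the class of
unconditionally saturated Banach spaces is strongly bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P. Dodos and J. Lopez-Abad proved that all members of an analytic family of
unconditionally saturated separable Banach spaces embed into a single
unconditionally saturated space with a Schauder basis. We give a short proof
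from textbook facts. An explicit norm on $c_{00}$ replaces the Bourgain--Pisier
construction and its parameterized version, and an extremal argument replaces
the structure theory of $\ell_2$ Baire sums.
\end{abstract}

\maketitle


\section{Introduction}

\noindent \textbf{(A)} Call an infinite-dimensional Banach space
\textit{unconditionally saturated} if an unconditional basic sequence can be
found in each of its infinite-dimensional subspaces. Spaces with an
unconditional basis have this property, while the space of W. T. Gowers and
B. Maurey \cite{GM} does not. This note concerns the existence of a common
superspace, with the same property, for a family of such spaces.
\medskip

\noindent \textbf{(B)} The setting is that of B. Bossard \cite{Bos}. Let $\sbs$
be the standard Borel space of closed linear subspaces of $C[0,1]$. Its Borel
sets are generated by the sets $\{X:X\cap U\neq\varnothing\}$, with $U$ open in
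$C[0,1]$. Write $\us$ for the set of unconditionally saturated members of
$\sbs$. In the terminology of S. A. Argyros and P. Dodos \cite{AD}, a class
$\mathcal{C}\subseteq\sbs$ is \textit{strongly bounded} if, whenever
$\aaa\subseteq\mathcal{C}$ is analytic, some member of $\mathcal{C}$ contains
all members of $\aaa$ isomorphically. Our purpose is to give a simpler proof of
the following theorem of P. Dodos and J. Lopez-Abad. The case of spaces with a
basis had been settled in \cite{AD}.

\begin{thm}[\cite{DL}, Theorem 2]
\label{main} For every analytic set $\aaa\subseteq\us$ there is an
unconditionally saturated Banach space with a Schauder basis into which every
$X\in\aaa$ embeds isomorphically. Consequently, $\us$ is strongly bounded.
\end{thm}

\noindent \textbf{(C)} The proof in \cite{DL}, which is the only one we know of,
has two stages. First, each $X\in\aaa$ is enlarged to a space with a basis. This
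uses the $\mathcal{L}_\infty$-spaces of J. Bourgain and G. Pisier \cite{BP}, the
theorem of W. B. Johnson, H. P. Rosenthal and M. Zippin \cite{JRZ} that such
spaces have bases, and the theorem of Dodos \cite{D} that the construction of
\cite{BP} depends analytically on $X$. Second, the enlarged spaces are placed
along the branches of a tree and combined into an $\ell_2$ Baire sum. The
subspaces of this sum are analyzed by means of \cite[Lemma 17 and Proposition
33]{AD} and a further Ramsey argument.

We keep the two stages, but use none of these results. There are three changes.
\medskip

(1) An explicit norm on $c_{00}$ embeds any separable $X$ into a space $Y$ with
a basis in such a way that $Y/X$ embeds into the fixed space
\[ S=\Big(\sum_{n\geq 1}\oplus\,\ell_\infty^n\Big)_{\ell_1}. \]
This is Proposition \ref{embed}.
\medskip

(2) The construction does not have to be parameterized. Since $S$ is fixed, the
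\textit{conclusion} of Proposition \ref{embed} is an analytic condition, and we
simply use all the spaces that satisfy it (Lemma \ref{code}).
\medskip

(3) We sum in the $\ell_1$ sense. The main fact about the sum then follows by
adding one vector to an almost extremal one (Lemma \ref{flat}).
\medskip

\noindent \textbf{(D)} Several ideas below are borrowed. Enlarging a space so
that the quotient is small is the idea of \cite{BP}, and its use for strong
boundedness is due to \cite{D}. Norms defined by partial sums, and the device of
repeating a finite basis many times, come from A. Pe{\l}czy\'{n}ski \cite{P}. The
closest relative of the norm in \S 2 that we know is in Th. Schlumprecht's proof
of Zippin's theorem \cite{Sch}. There a space with separable dual is spread over
overlapping finite-dimensional blocks, and the new norm is given by sequences of
functionals. We have not seen Proposition \ref{embed} itself in the literature.
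Baire sums, and the coding of analytic classes by trees, are taken from
\cite{Bos} and \cite{AD}, and descend from the tree space of R. C. James
\cite{Ja}. The statements of Lemmas \ref{flat} and \ref{unc} are $\ell_1$
counterparts of \cite[Proposition 14 and Lemma 19]{DL}. The proof of the second
follows the idea in \cite{DL}, while the proof of the first is different. The
additional results of \cite{DL} on $\ell_2$ Baire sums are not needed for
Theorem \ref{main}, and we do not reprove them.

\subsection{General notation and terminology}
Scalars are real, $\nn=\{1,2,\dots\}$, and subspaces are closed. The closed
linear span of a sequence $(x_n)$ is written $[x_n]$. An operator is
\textit{strictly singular} if it is bounded below on no infinite-dimensional
subspace. Besides Mazur's procedure for selecting basic sequences
\cite[1.a.5, 1.a.6]{LT} and the elementary closure properties of analytic sets
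\cite[\S 14]{Ke}, we use the following standard facts.
\begin{enumerate}
\item[(F1)] If $(y_n)$ is a normalized basic sequence with basis constant $K$
and $\sum\|y_n-y_n'\|<1/(2K)$, then $(y_n')$ is a basic sequence equivalent to
$(y_n)$ \cite[1.a.9]{LT}.
\item[(F2)] In a space with a basis, every infinite-dimensional subspace
contains a sequence equivalent to a block sequence \cite[1.a.11]{LT}.
\item[(F3)] Finite sums of strictly singular operators are strictly singular
\cite[2.c.5]{LT}.
\end{enumerate}
The space $S$ has an unconditional basis, so it is unconditionally saturated by
(F2). Every $\ell_1$-sum of a sequence of finite-dimensional spaces embeds into
$S$, because a finite-dimensional space $2$-embeds into $\ell_\infty^n$ for all
large $n$.

\subsection{Trees}
A \textit{tree} on a countable set $\Lambda$ is a set $T$ of non-empty finite
sequences in $\Lambda$ which is downward closed for the extension order
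$\sqsubseteq$. It is \textit{pruned} if every node has a proper extension in
$T$. A \textit{branch} is a sequence $\sg\in\Lambda^\nn$ all of whose initial
parts $\sg|n$ lie in $T$. We identify $\sg$ with $\{\sg|n:n\in\nn\}$ and write
$[T]$ for the set of branches. In a pruned tree every chain lies in a branch. We
put $T_t=\{s\in T:t\sqsubseteq s\}$.

A set $C\subseteq T$ is \textit{convex} if $r\sqsubseteq s\sqsubseteq t$ and
$r,t\in C$ imply $s\in C$. Downward closed sets, their complements, and
intersections of convex sets are convex. A \textit{segment} is a convex chain,
possibly empty. Two sets are \textit{incomparable} if no node of one is
comparable with a node of the other. Finally, we recall the tree representation
of analytic sets.
\begin{enumerate}
\item[(F4)] If $D$ is countable and discrete, then every analytic subset of
$D^\nn$ is the projection of $[T]$ to the first coordinate, for some pruned tree
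$T$ on $D\times\nn$ \cite[25.2]{Ke}.
\end{enumerate}


\section{Embedding separable spaces into spaces with a basis}

The first stage of the proof rests on the following result.

\begin{prop}
\label{embed} Let $X$ be an infinite-dimensional separable Banach space. There
are a Banach space $Y$ with a Schauder basis and a subspace $X'$ of $Y$ such that
$X'$ is isomorphic to $X$ and $Y/X'$ embeds into $S$.
\end{prop}

It will be combined with a well-known three-space argument (compare
\cite[Lemma 6]{DL}).

\begin{lem}
\label{three} If a subspace $X'$ of a Banach space $Y$ is unconditionally
saturated and $Y/X'$ embeds into $S$, then $Y$ is unconditionally saturated.
\end{lem}

\begin{proof}
Let $W$ be an infinite-dimensional subspace of $Y$. If the quotient map is
bounded below on an infinite-dimensional subspace of $W$, then that subspace
embeds into $S$. Otherwise, every finite-codimensional subspace of $W$ has unit
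vectors arbitrarily close to $X'$, and Mazur's procedure gives a normalized basic
sequence $(w_n)$ in $W$ with $\dist(w_n,X')\to 0$. By (F1), the closed span of a
subsequence embeds into $X'$. In both cases $W$ contains an unconditional basic
sequence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{embed}]
Choose subspaces $X_0\subseteq X_1\subseteq\cdots$ of $X$ with $\dim X_n=n$ and
dense union. Choose finite-dimensional subspaces
$L_1\subseteq L_2\subseteq\cdots$ of $X^*$ such that
\begin{equation}
\label{ext} \text{every } f\in X^* \text{ agrees on } X_n \text{ with some }
g\in L_n \text{ satisfying } \|g\|\leq 2\|f\|.
\end{equation}
For this it suffices that $L_n$ contain Hahn--Banach extensions of the members
of a finite subset of $2B_{X_n^*}$ whose convex hull contains $B_{X_n^*}$. Put
\[ H_n=\{h\in L_n: h \text{ vanishes on } X_{n-1}\}. \]
This space is non-zero by (\ref{ext}). Take a normalized basis of $H_n$, let
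$K_n$ be an integer bounding its basis constant, and write the basis down $K_n$
times in a row. Doing this for $n=1,2,\dots$ produces a sequence $(h_i)$ in
$X^*$. Let $I_n$ be the interval of indices used for $H_n$.

For a scalar sequence $a=(a_i)$ set
\[ u_m(a)=\sum_{i\leq m}a_ih_i \quad\text{and}\quad |a|_*=\sup_m\|u_m(a)\|. \]
For $a\in c_{00}$ set also $u(a)=\sum_i a_ih_i$. Given $h\in H_n$, expand
$h/K_n$ in each of the $K_n$ copies of the basis. The coefficients form a
sequence $\lambda_n(h)$, supported on $I_n$, with
\begin{equation}
\label{lift} u\big(\lambda_n(h)\big)=h \quad\text{and}\quad
|\lambda_n(h)|_*\leq 2\|h\|.
\end{equation}
Indeed, each partial sum equals $(j/K_n)h$, for some $0\leq j\leq K_n$, plus a
partial sum of the expansion of $h/K_n$.

Write $\langle a,y\rangle=\sum_i a_iy_i$, and let $Y$ be the completion of
$c_{00}$ under the norm
\[ \|y\|=\sup\big\{\langle a,y\rangle: a\in c_{00},\ |a|_*\leq 1\big\}. \]
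This is a norm, since $\frac12\max|a_i|\leq|a|_*\leq\sum|a_i|$. Truncating $a$
does not increase $|a|_*$, so the unit vectors $(e_i)$ form a monotone basis of
$Y$.
\medskip

\noindent \textsc{Step 1.} \textit{The space $X$ embeds into $Y$.}
For $x\in X$ let $J_mx=\sum_{i\leq m}h_i(x)e_i$. As
$\langle a,J_mx\rangle=u_m(a)(x)$, we have $\|J_mx\|\leq\|x\|$. If $x\in X_n$,
then $h_i(x)=0$ for $i>\max I_n$. Hence $Jx=(h_i(x))_i$ belongs to $c_{00}$, and
\begin{equation}
\label{dual} \|Jx\|\leq\|x\| \quad\text{and}\quad
\langle a,Jx\rangle=u(a)(x) \ \text{ for } a\in c_{00}.
\end{equation}
For the lower estimate, take $f\in B_{X^*}$ with $f(x)=\|x\|$. Let $g_0=0$ and,
by (\ref{ext}), let $g_k\in L_k$ agree with $f$ on $X_k$ and have norm at most
$2$. Then $g_k-g_{k-1}\in H_k$. By (\ref{lift}), the sequence
$a=\sum_{k\leq n}\lambda_k(g_k-g_{k-1})$ satisfies $u(a)=g_n$ and
$|a|_*\leq 2+2\cdot 4=10$. Therefore $10\|Jx\|\geq g_n(x)=\|x\|$. So $J$ extends
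from $\bigcup_nX_n$ to an isomorphism of $X$ onto a subspace $X'$ of $Y$.
\medskip

\noindent \textsc{Step 2.} \textit{The quotient $Y/X'$ embeds into $S$.}
Let $N_n$ be the space of sequences $b$ supported on $I_n\cup I_{n+1}$ with
$u(b)=0$, normed by $|\cdot|_*$. Each $y\in c_{00}$ defines functionals
$Q_ny=\langle\,\cdot\,,y\rangle\in N_n^*$, all but finitely many of which are
zero. We claim that
\begin{equation}
\label{quot} \frac12\sum_n\|Q_ny\|\leq\dist(y,X')\leq 6\sum_n\|Q_ny\|.
\end{equation}
It then follows that $y+X'\mapsto(Q_ny)_n$ extends to an embedding of $Y/X'$
into the $\ell_1$-sum of the finite-dimensional spaces $N_n^*$, which embeds
into $S$.

For the first inequality, choose $b^n$ in the unit ball of $N_n$ with
$\langle b^n,y\rangle=\|Q_ny\|$, taking $b^n=0$ when $Q_ny=0$. Let
$b=\sum_nb^n$, so that $u(b)=0$. If $m\in I_k$, then $u_m(b^n)=0$ unless
$n\in\{k-1,k\}$. Hence $|b|_*\leq 2$. By (\ref{dual}), for every
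$x\in\bigcup_nX_n$,
\[ \sum_n\|Q_ny\|=\langle b,y\rangle=\langle b,y-Jx\rangle\leq 2\|y-Jx\|. \]

For the second, take $\phi\in B_{Y^*}$ vanishing on $X'$ with
$\phi(y)=\dist(y,X')$, and put $a_i=\phi(e_i)$. Since $u_m(a)(x)=\phi(J_mx)$, we
have $|a|_*\leq 1$. Let $a^n$ be the restriction of $a$ to
$I_1\cup\dots\cup I_n$. Then $u(a^n)\in L_n$, and $u(a^n)(x)=\phi(Jx)=0$ for
$x\in X_n$. Thus $u(a^n)\in H_{n+1}$, and we may cancel this functional within
the next interval by setting
\[ c^n=a^n-\lambda_{n+1}\big(u(a^n)\big), \qquad c^0=0. \]
By (\ref{lift}), $u(c^n)=0$ and $|c^n|_*\leq 3$. The difference $c^n-c^{n-1}$ is
supported on $I_n\cup I_{n+1}$, so it is an element of $N_n$ of norm at most
$6$. If $y$ is supported on $I_1\cup\dots\cup I_r$, then
\[ \phi(y)=\langle c^r,y\rangle=\sum_{n\leq r}\langle c^n-c^{n-1},y\rangle
\leq 6\sum_n\|Q_ny\|. \]
This proves (\ref{quot}) and the proposition.
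\end{proof}


\section{Schauder tree bases and $\ell_1$ Baire sums}

\subsection{Definitions and statement of the result}
We use a notion from \cite{AD}, without its bi-monotonicity requirement.

\begin{defn}
Let $T$ be a non-empty pruned tree on a countable set. A family
$(x_t)_{t\in T}$ of unit vectors in a Banach space is a Schauder tree basis if
$(x_{\sg|n})_n$ is a basic sequence for every $\sg\in[T]$. We write
$X_\sg=[x_{\sg|n}]$.
\end{defn}

Fix such a family. For $z\in c_{00}(T)$ and a segment $\seg$ let
$p_\seg(z)=\|\sum_{t\in\seg}z(t)x_t\|$, and define
\[ \|z\|_0=\max_\seg p_\seg(z), \qquad \|z\|=\max\sum_{j}p_{\seg_j}(z). \]
The second maximum is over finite families $(\seg_j)$ of pairwise incomparable
segments. The \textit{$\ell_1$ Baire sum} $Z$ is the completion of
$(c_{00}(T),\|\cdot\|)$.

For $C\subseteq T$ let $P_Cz$ be the restriction of $z$ to $C$. A segment meets
a convex set in a segment. Hence, if $C_1,\dots,C_k$ are pairwise incomparable
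convex sets, we can intersect a norming family for $P_{C_i}z$ with $C_i$ and
take the union over $i$. This gives
\begin{equation}
\label{add} \sum_{i=1}^k\|P_{C_i}z\|\leq\|z\|.
\end{equation}
In particular, $P_C$ is a contraction on $Z$ whenever $C$ is convex.

Enumerate $T$ as $(t_n)$ so that each node comes after its predecessors, and
call the sets $\{t_n:n\leq k\}$, $k\geq 0$, \textit{initial}. They are downward
closed, so the difference of two of them is convex. The unit vectors, in this
order, therefore form a normalized bi-monotone basis of $Z$. Block sequences are
taken with respect to this basis.

A branch $\sg$ meets at most one member of a family of pairwise incomparable
segments. So $\|z\|=\|z\|_0$ when $z$ is supported on $\sg$. Since
$(x_{\sg|n})_n$ is basic, it follows that
\begin{equation}
\label{branch} P_\sg(Z) \text{ is isomorphic to } X_\sg.
\end{equation}

\begin{thm}
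\label{sum} If $X_\sg$ is unconditionally saturated for every $\sg\in[T]$, then
so is $Z$.
\end{thm}

\subsection{Vectors that are small on every segment}
The next lemma is the main step.

\begin{lem}
\label{flat} Let $(v_n)$ be a block sequence in $Z$ such that $P_\sg$ is
strictly singular on $[v_n]$ for every $\sg\in[T]$. Let $W_m$ be the linear span
of $\{v_n:n\geq m\}$. Then, for every $m$,
\[ M_m:=\sup\big\{\|w\|:w\in W_m,\ \|w\|_0\leq 1\big\}=\infty. \]
\end{lem}

\begin{proof}
Suppose not. The sequence $(M_m)$ is non-increasing, so it has a finite limit
$M\geq 1$. Choose $z_n\in W_n$ with $\|z_n\|_0\leq 1$ and $\|z_n\|\to M$. Passing
to a subsequence, assume that $\mu(t)=\lim_n\|P_{T_t}z_n\|$ exists for every
$t\in T$. Fix $0<\delta<1$ and $m$ with $M_m<\infty$, and let
\[ R=\{t\in T:\mu(t)\geq\delta\}. \]

The set $R$ is downward closed, and by (\ref{add}) its antichains have at most
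$M/\delta$ elements. Take an antichain in $R$ of largest size. Every node of $R$
is comparable with one of its members. Moreover, the nodes of $R$ comparable
with a given member form a chain, since two incomparable ones could replace that
member. Hence $R$ is covered by finitely many branches $\sg_1,\dots,\sg_k$. The
sets $R_i=(R\cap\sg_i)\setminus\bigcup_{j<i}\sg_j$ are convex, and
$P_R=\sum_iP_{R_i}P_{\sg_i}$ is strictly singular on $[v_n]$ by (F3). So there is
a non-zero $y\in W_m$ with $\|P_Ry\|\leq\delta\|y\|/M_m$. After scaling, we have
\[ \|y\|_0=1 \quad\text{and}\quad \|P_Ry\|\leq\delta. \]

Let $E$ be an initial set containing the support of $y$. For all large $n$, the
vector $z_n$ lies in $W_m$, vanishes on $E$, and satisfies
\begin{equation}
\label{light} \|P_{T_t}z_n\|\leq\delta \quad\text{for every } t\in E\setminus R.
\end{equation}
For such $n$ we claim that
\begin{equation}
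\label{gain} \|y+z_n\|_0\leq 1+\delta \quad\text{and}\quad
\|y+z_n\|\geq\|z_n\|+1-2\delta.
\end{equation}

Let $\seg$ be a segment. If $\seg$ misses $E\setminus R$, then
$p_\seg(y)=p_\seg(P_Ry)\leq\delta$. If $\seg$ contains a node
$t\in E\setminus R$, then $\seg\setminus E\subseteq T_t$, and so
$p_\seg(z_n)\leq\delta$ by (\ref{light}). In either case the other summand
contributes at most $1$. This gives the first inequality.

For the second, take a segment $\seg\subseteq E$ with $p_\seg(y)=1$. Then
$p_{\seg\setminus R}(y)\geq 1-\delta>0$. The least node $t$ of $\seg\setminus R$
thus belongs to $E\setminus R$ and satisfies $\|P_{T_t}y\|\geq 1-\delta$. The
sets $E\cap T_t$ and $T\setminus(E\cup T_t)$ are convex. They are incomparable,
because all predecessors of $t$ lie in $E$. By (\ref{add}) and (\ref{light}),
\[ \|y+z_n\|\geq\|P_{T_t}y\|+\|z_n-P_{T_t}z_n\|\geq(1-\delta)+(\|z_n\|-\delta). \]

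As $y+z_n\in W_m$, the inequalities (\ref{gain}) give
$\|z_n\|+1-2\delta\leq(1+\delta)M_m$. Letting $n\to\infty$, then $m\to\infty$,
and then $\delta\to 0$, we obtain $M+1\leq M$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{sum}}
We need one more estimate.

\begin{lem}
\label{unc} Let $\varnothing=E_0\subseteq E_1\subseteq\cdots$ be initial sets.
For each $n\geq 1$ let $w_n$ be supported on $E_n\setminus E_{n-1}$, with
$\|w_n\|=1$ and $|E_{n-1}|\cdot\|w_n\|_0\leq 2^{-n}$. Then $(w_n)$ is
unconditional.
\end{lem}

\begin{proof}
Let $w=\sum a_nw_n$ be a finite sum and let $w'=\sum\ee_na_nw_n$, where
$\ee_n=\pm1$. By bi-monotonicity, $|a_n|\leq\|w\|$ for all $n$. Let $(\seg_j)$ be
a finite family of pairwise incomparable non-empty segments. Define $n(j)$ by
$\min\seg_j\in E_{n(j)}\setminus E_{n(j)-1}$, and put
$\seg_j'=\seg_j\cap E_{n(j)}$. The segment $\seg_j$ misses $E_{n(j)-1}$, so $w'$
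and $w$ agree on $\seg_j'$ up to a common sign. Therefore
\[ p_{\seg_j}(w')\leq p_{\seg_j'}(w)+\sum_{n>n(j)}|a_n|\,\|w_n\|_0. \]
The nodes $\min\seg_j$ are distinct, so for each $n$ at most $|E_{n-1}|$ indices
$j$ satisfy $n(j)<n$. Summing over $j$ yields
\[ \sum_jp_{\seg_j}(w')\leq\|w\|+\sum_n|a_n|2^{-n}\leq 2\|w\|. \]
Hence $\|w'\|\leq 2\|w\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sum}]
By (F2), it is enough to find an unconditional basic sequence in the closed span
$W$ of an arbitrary block sequence. If some $P_\sg$ is not strictly singular on
$W$, then by (\ref{branch}) an infinite-dimensional subspace of $W$ embeds into
$X_\sg$, and we are done. Otherwise, Lemma \ref{flat} shows that $W$ contains
finitely supported unit vectors $w$ that vanish on any given initial set and
have $\|w\|_0$ as small as we please. We can thus choose recursively a sequence
in $W$ to which Lemma \ref{unc} applies.
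\end{proof}


\section{The main result}

It remains to arrange the spaces of \S 2 along a tree. The passage from an
analytic set of bases to a tree follows \cite[Proposition 83]{AD}.

\begin{lem}
\label{code} Let $\aaa\subseteq\us$ be analytic and non-empty. There is a
Schauder tree basis $(x_t)_{t\in T}$ such that
\begin{enumerate}
\item[(i)] every $X_\sg$ is unconditionally saturated, and
\item[(ii)] every $X\in\aaa$ embeds into some $X_\sg$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a countable dense subset $D$ of the unit sphere of $C[0,1]$, and give it the
discrete topology. Let $\bbb$ be the set of basic sequences $(d_n)\in D^\nn$ for
which $[d_n]$ has a subspace $X'$ such that $X'$ is isomorphic to a member of
$\aaa$ and $[d_n]/X'$ embeds into $S$.

By Lemma \ref{three}, $[d_n]$ is unconditionally saturated for every
$(d_n)\in\bbb$. Moreover, every $X\in\aaa$ embeds into $[d_n]$ for some
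$(d_n)\in\bbb$. To see this, take $Y$ from Proposition \ref{embed}, regard it as
a subspace of $C[0,1]$, and use (F1) to move its normalized basis into $D$.

We check that $\bbb$ is analytic. Write $\alpha\approx_K\beta$ if
$\alpha\leq K\beta$ and $\beta\leq K\alpha$. A sequence $(d_n)\in D^\nn$ lies in
$\bbb$ exactly when there exist $K\in\nn$, sequences $(f_k)$ and $(g_k)$ in
$C[0,1]$, and a sequence $(s_n)$ in $S$ such that
\begin{enumerate}
\item[(a)] $[f_k]\in\aaa$;
\item[(b)] $(d_n)$ is basic with constant at most $K$, and
$\dist(g_k,[d_n])=0$ for all $k$;
\item[(c)] for every finitely supported rational sequence $(a_n)$,
\[ \Big\|\sum a_nf_n\Big\|\approx_K\Big\|\sum a_ng_n\Big\| \quad\text{and}\quad
\dist\Big(\sum a_nd_n,[g_k]\Big)\approx_K\Big\|\sum a_ns_n\Big\|. \]
\end{enumerate}
Here $[g_k]$ plays the role of $X'$. The map $(f_k)\mapsto[f_k]$ into $\sbs$ is
Borel, since $[f_k]$ meets an open set if and only if some rational combination
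of the $f_k$ lies in that set. So condition (a) is analytic. The distance to a
closed span is an infimum over rational combinations, so (b) and (c) are Borel.
Thus $\bbb$ is a projection of an analytic set, and is analytic.

By (F4), $\bbb$ is the projection of $[T]$ for a pruned tree $T$ on
$D\times\nn$. For $t\in T$ let $x_t$ be the $D$-coordinate of the last entry of
$t$. The sequences $(x_{\sg|n})_n$, $\sg\in[T]$, are precisely the members of
$\bbb$. This proves (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\aaa$ is empty, take $S$. Otherwise, let $Z$ be the $\ell_1$ Baire sum of the
Schauder tree basis given by Lemma \ref{code}. It has a Schauder basis. By
(\ref{branch}) and Lemma \ref{code}(ii), it contains an isomorphic copy of every
$X\in\aaa$. By Theorem \ref{sum} and Lemma \ref{code}(i), it is unconditionally
saturated. Being separable, $Z$ is isometric to a member of $\us$, and so $\us$
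is strongly bounded.
\end{proof}


\end{document}
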